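\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
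\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unipotent elements in Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex connected reductive group with opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Trinh conjectured that $xy\mapsto xyx^{-1}$ is a homotopy equivalence from $UU^-\cap gB$ to the variety of unipotent elements of $gB$, and that it induces a weight-preserving isomorphism on compactly supported cohomology. We prove the cohomological assertion for all $G$ and $g$, and we show that the map always has a left homotopy inverse. We then prove the homotopy assertion for every positive braid with a power divisible by the half twist of its support. In all types, this covers the open Bruhat cell and the cells of elements of minimal length in their conjugacy classes. The homotopy assertion for an arbitrary cell remains open.
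\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over $\BC$ and let $\CU$ be its variety of unipotent elements. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and put $N=\dim U$. Let $(W,\BS)$ be the corresponding Coxeter system. For $J\subseteq\BS$, write $w_J$ for the longest element of $W_J$, and put $w_0=w_\BS$. Let $\Br^+$ be the positive braid monoid of $W$ and $\sigma_w\in\Br^+$ the reduced lift of $w\in W$. The support $\supp(\beta)$ of $\beta\in\Br^+$ is the set of $s\in\BS$ such that $\sigma_s$ appears in a word for $\beta$.

Put $\CV=U\times U^-$ and consider the map
$$\Phi\colon \CV\longrightarrow\CU,\qquad (x,y)\longmapsto xyx^{-1}.$$
Since $xyx^{-1}B=xyB$, it restricts for each $g\in G$ to a map
$$\Phi_g\colon \CV_g=\{(x,y)\colon xy\in gB\}\longrightarrow\CU_g=\CU\cap gB.$$
The variety $\CV_g$ is a dense open subset of an affine space of dimension $N$, whereas $\CU_g$ is often singular. In general $\Phi_g$ is not injective, surjective or proper.

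Kawanaka \cite{Kaw} showed that the analogues of $\CV_g$ and $\CU_g$ over a finite field have the same number of points; another proof is due to Lusztig \cite{Lus21}. As a geometric explanation, Trinh \cite{Tri} conjectured that $\Phi_g$ is a homotopy equivalence, and that it induces a weight-preserving isomorphism on rational cohomology with compact support. He also proposed an extension to positive braids.

We treat these settings together. For a space $Z$ with a map $e\colon Z\to G/B$, put
$$\CV_Z=\{(z,x,y)\colon xyB=e(z)\},\qquad \CU_Z=\{(z,u)\in Z\times\CU\colon uB=e(z)\},$$
and let $\Phi_Z\colon\CV_Z\to\CU_Z$ be the base change of $\Phi$. For $\beta=\sigma_{s_1}\cdots\sigma_{s_k}$, let $Z_\beta$ be the variety of galleries of Borel subgroups $(B_0,\dots,B_k)$ with $B_0=B$ and $(B_{i-1},B_i)$ in relative position $s_i$. It maps to $G/B$ by taking the last term, and we write $\Phi_\beta\colon\CV_\beta\to\CU_\beta$ for the resulting map. When $\beta=\sigma_w$, this is the conjugation map
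\begin{equation}\label{eq:cell}
U\times(U^-\cap BwB)\longrightarrow\CU\cap BwB.
\end{equation}

The variety $\CV$ is smooth of dimension $2N$, and $\CU$ is a rational homology manifold of the same dimension \cite{BM}. So there is a trace morphism $R\Phi_!\BQ_\CV\to\BQ_\CU$. By base change it gives a map
$$\Phi_{Z!}\colon H^*_c(\CV_Z,\BQ)\longrightarrow H^*_c(\CU_Z,\BQ).$$

\begin{theorem}\label{thm:main}
The following hold for every $G$.
\begin{enumerate}
\item For every variety $Z$ over $G/B$, the map $\Phi_{Z!}$ is an isomorphism of mixed Hodge structures.
\item For every space $Z$ over $G/B$, the map $\Phi_Z$ has a left homotopy inverse.
\item If $Z\subseteq G/B$ is open in the classical topology, then $\Phi_Z$ is a homotopy equivalence.
\item Let $\beta\in\Br^+$ and $J=\supp(\beta)$. If $\beta^d\in\sigma_{w_J}\Br^+$ for some $d\geq1$, then $\Phi_\beta$ is a homotopy equivalence.
\end{enumerate}
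\end{theorem}

\begin{corollary}\label{cor:main}
Let $g\in BwB$. Suppose that $w=w_J$ for some $J\subseteq\BS$, or that $w$ has minimal length in its conjugacy class. Then $\Phi_g$ is a homotopy equivalence.
\end{corollary}

Taking $Z$ to be a point in (1) settles the cohomological part of Trinh's conjecture. We do not settle the homotopy part for every $g$. For cells not covered by (4), we obtain the retraction (2) and, by (3), an equivalence over each neighbourhood of $gB$.

Trinh verified the homotopy statement by computation for $\mathrm{SL}_2$, for $\mathrm{SL}_3$, and for one cell of $\mathrm{Sp}_4$; that cell is not covered by (4). In type $A$, he deduced an abstract isomorphism of weight-graded equivariant cohomology groups from the duality theorem of Gorsky, Hogancamp, Mellit and Nakagane for link homology \cite{GHMN}. This duality has also been studied geometrically, and for general Weyl groups, by Bezrukavnikov and Tolmachov \cite{BT} and by Ho and Li \cite{HoLi}. As far as we know, these works concern neither the map $\Phi$ nor homotopy types.

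Our starting point is the proof by He and La \cite[Proposition 3.3]{HL} that a regular conjugacy class has irreducible intersection with a Bruhat cell of full support. They decompose the intersection according to the position, relative to $B$, of a Borel subgroup containing the element, and show that only the piece in generic position has full dimension. For the regular unipotent class, that piece is swept out by \eqref{eq:cell}, so their argument gives the top degree of (1) for these cells. In lower degrees the other pieces do have cohomology. We therefore replace the flag variety by the cone on the spherical building. Each piece other than the open one then acquires a closed half-line as a factor, and contributes nothing in any degree.

\subsection{Acknowledgements}
Besides \cite{HL}, we borrow the following ideas. The convexity used in \S\ref{sec:left} is that of Kempf and Ness \cite{KN}. The cancellation in \S\ref{sec:cells} is modelled on Solomon's alternating sum over parabolic subgroups \cite{Sol}. Proposition \ref{prop:dualizing} is an integral, sheaf-theoretic form of Springer's theorem relating the nilpotent cone to the Steinberg function by Fourier transform \cite{Spr}.

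\section{A left inverse}\label{sec:left}

Passing to the adjoint group does not change $U$, $U^-$, $\CU$ or $G/B$. So from now on we assume that $G$ is adjoint, and view it as a subgroup of $\mathrm{GL}(\fg)$, where $\fg$ is its Lie algebra. Choose a maximal compact subgroup $K$, with Lie algebra $\fk$, such that $K\cap T$ is maximal compact in $T$. Let $G=UAK$, with $A\subseteq T$, be the Iwasawa decomposition.

\begin{proposition}\label{prop:left}
There is a continuous map $\Psi\colon\CU\to\CV$ over $G/B$ such that $\Psi\circ\Phi$ is homotopic to the identity through maps over $G/B$.
\end{proposition}

\begin{proof}
Give $\fg$ a $K$-invariant Hermitian inner product and $\End(\fg)$ the Hilbert--Schmidt norm. Since $U^-B$ is open, there is $\epsilon>0$ such that every $g\in G$ with $\|g-1\|<\epsilon$ lies in $U^-B$. For $u\in\CU$, put
$$\nu_u(hK)=\|h^{-1}uh-1\|^2,\qquad \Omega(u)=\{m\in G/K\colon \nu_u(m)<\epsilon^2\}.$$
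The geodesics of the symmetric space $G/K$ are the curves $t\mapsto h\exp(tH)K$ with $H\in i\fk$. As $\ad H$ is self-adjoint, $\nu_u$ has the form $\sum_j c_je^{a_jt}$ on such a curve, with $c_j\geq0$ and $a_j\in\BR$. Hence $\nu_u$ is convex, and so is $\Omega(u)$.

Let $H_0\in\operatorname{Lie}A$ take the value $-1$ on all simple roots. For $y\in U^-$, the operator $y-1$ strictly lowers the heights of weights. Therefore
$$\|\exp(-tH_0)\,y\exp(tH_0)-1\|\leq e^{-t}\|y-1\|\qquad(t\geq0).$$
Put $a(y)=\exp(\epsilon^{-1}\|y-1\|H_0)$. Since $te^{-t}<1$, we obtain
\begin{equation}\label{eq:point}
h\,a(y)K\in\Omega(hyh^{-1})\qquad(h\in G,\ y\in U^-).
\end{equation}
Every unipotent element is conjugate into $U^-$, so $\Omega(u)$ is never empty.

The open sets $O_m=\{u\colon m\in\Omega(u)\}$ thus cover $\CU$. Choose a locally finite partition of unity $(\phi_i)$ with $\phi_i$ supported in $O_{m_i}$. Let $m(u)$ be the point of $G/K$ minimizing $\sum_i\phi_i(u)\operatorname{dist}(\,\cdot\,,m_i)^2$. In a complete simply connected manifold of nonpositive curvature, this barycenter is unique, depends continuously on the weights, and satisfies Jensen's inequality for convex functions \cite{Stu}. Hence $m$ is continuous and $m(u)\in\Omega(u)$.

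Suppose that $m=xaK\in\Omega(u)$, with $x\in U$ and $a\in A$. Then $a^{-1}x^{-1}uxa\in U^-B$, so $x^{-1}uB=yB$ for a unique $y\in U^-$. Put $\psi(u,m)=(x,y)$. This point of $\CV$ lies over $uB$ and depends continuously on $(u,m)$. Define $\Psi(u)=\psi(u,m(u))$.

Now let $(x,y)\in\CV$ and $u=xyx^{-1}$. By \eqref{eq:point} we have $xa(y)K\in\Omega(u)$, and $\psi(u,xa(y)K)=(x,y)$. The geodesic segment from $xa(y)K$ to $m(u)$ stays in $\Omega(u)$ and depends continuously on its ends. Applying $\psi(u,\cdot)$ along it gives the homotopy.
\end{proof}

\section{Bruhat cells and the dualizing complex}\label{sec:cells}

We use sheaves of abelian groups in the classical topology, as in \cite{KS}, and all functors are derived. We write $\omega_X$ for the dualizing complex and $\BD$ for Verdier duality. The \emph{trace} of a map $f\colon X\to Y$ is the counit $f_!\omega_X\to\omega_Y$.

A closed half-space has no compactly supported cohomology. By base change, an open subset that is fibered in closed half-spaces can therefore be removed without affecting $H_c^*$ with coefficients in any local system. We call this \emph{discarding} the subset.

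For $J\subseteq\BS$, let $P_J\supseteq B$ be the parabolic subgroup of type $J$ and $U_J$ its unipotent radical. Their Lie algebras satisfy $\fp_J^\perp=\fu_J$ for the Killing form $\langle\ ,\ \rangle$. We identify $\CU$ with the nilpotent cone $\CN\subseteq\fg$ by the logarithm. Let
$$\mu\colon\widetilde\CN=\{(n,hB)\colon n\in\Ad(h)\fu\}\longrightarrow\CN$$
be the Springer resolution. Its fibers are connected. The map $(x,y)\mapsto(\log(xyx^{-1}),xw_0B)$ identifies $\CV$ with the part of $\widetilde\CN$ lying over $Bw_0B/B$, and identifies $\Phi$ with the restriction of $\mu$.

\begin{definition}
For $t\in[0,\infty)^\BS$, put $J(t)=\{s\colon t_s=0\}$. Let $\CX$ be the quotient of $G/B\times[0,\infty)^\BS$ in which $(hB,t)$ and $(h'B,t)$ are identified when $hP_{J(t)}=h'P_{J(t)}$. If $\lambda\in\CX$ is the class of $(hB,t)$, put $\fp_\lambda=\Ad(h)\fp_{J(t)}$. Let
$$\CE=\{(n,\lambda,\xi)\in\fg\times\CX\times\fg\colon \xi\in\fp_\lambda,\ \re\langle n,\xi\rangle\geq0\},$$
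let $f\colon\CE\to\fg$ be the first projection, and put $\CT=f_!\BZ\,[\,|\BS|+2\dim B\,]$.
\end{definition}

Let $\varpi_s^\vee$ be the fundamental coweights. The proper map $(kB,t)\mapsto\Ad(k)\sum_st_s\varpi_s^\vee$, with $k\in K$, identifies $\CX$ with $i\fk$. In this model $\CE$ is closed and semialgebraic, so $\CT$ is constructible. The group $G$ acts continuously on $\CE$, and $\BR_{>0}$ acts by scaling $n$. So $\CT$ is $G\times\BR_{>0}$-equivariant.

The fiber of $\CE$ over $(n,\lambda)$ is $\fp_\lambda$ if $n\in\fp_\lambda^\perp$, and is a closed half-space otherwise. In particular $\CT$ is supported on $\CN$. Consider the open subset of $\CE$ where all $t_s$ are positive. After discarding the half-spaces, it becomes an oriented bundle over $\widetilde\CN$ with fiber $(0,\infty)^\BS\times\fb$. Extension by zero therefore gives morphisms
\begin{equation}\label{eq:iota}
\Phi_!\BZ\longrightarrow\mu_!\BZ\longrightarrow\CT,
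\end{equation}
the second of which is $G\times\BR_{>0}$-equivariant. Let $\iota$ be their composite.

\begin{lemma}\label{lem:strata}
Let $F\subseteq\CN$ be either $\log(\CU\cap gB)$ with $g\in G$, or $\CN\cap(n_0+\fb)$ with $n_0\in\fg$. For every local system $\CL$ on $F$, the morphism $\iota$ induces an isomorphism
$$H^*_c(F,\CL\otimes\Phi_!\BZ)\longrightarrow H^*_c(F,\CL\otimes\CT).$$
\end{lemma}

\begin{proof}
For $v\in W$, let $\CX_v$ be the set of classes of pairs $(hB,t)$ such that $h\in BvP_{J(t)}$ and $v$ has minimal length in $vW_{J(t)}$. These sets partition $\CX$. Put
$$I=\{s\in\BS\colon vs>v\},\qquad C_v=[0,\infty)^I\times(0,\infty)^{\BS\setminus I}.$$
The proper map $\overline{BvB/B}\times[0,\infty)^\BS\to\CX$ has image $\bigcup_{v'\leq v}\CX_{v'}$. The preimage of $\CX_v$ is $BvB/B\times C_v$, and this maps bijectively onto $\CX_v$. Hence $\bigcup_{v'\leq v}\CX_{v'}$ is closed, and there is a homeomorphism
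$$\CX_v\cong BvB/B\times C_v.$$

The morphism $\iota$ is extension by zero from the part of $\CE$ over $\CX_{w_0}$. So we must show, for $v\neq w_0$, that the part of $f^{-1}(F)$ over $\CX_v$ has vanishing $H^*_c$ with coefficients in $f^*\CL$. It suffices to prove this for its fiber over each point $xvB$, where $x\in U$. Conjugation by $x^{-1}$ replaces $F$ by a set of the same kind, so we may assume that $x=1$. The fiber is then
$$\{(n,t,\xi)\colon n\in F,\ t\in C_v,\ \xi\in{}^v\fp_{J(t)},\ \re\langle n,\xi\rangle\geq0\}.$$
If $n\notin{}^v\fu$, then for each $t$ the vector $\xi$ ranges over a half-space. We discard this part, and so replace $F$ by $F_v=F\cap{}^v\fu$. We may assume that $F_v$ is not empty.

Put $\fq={}^v\fu/{}^v\fu_I$. We claim that $F_v\to\fq$ is a trivial bundle whose fiber is an affine space. Since $v$ has minimal length in $vW_I$, it sends the positive roots spanned by $I$ to positive roots. So ${}^v\fu\cap\fu$ maps onto $\fq$. If $F=\CN\cap(n_0+\fb)$, then $F_v$ is a translate of ${}^v\fu\cap\fu$, and the claim follows. In the other case, $\exp(F_v)={}^vU\cap gB$ is a left coset of ${}^vU\cap U$, and this group maps onto ${}^vU/{}^vU_I$. A surjection of complex unipotent groups is a trivial bundle with fiber its kernel, and the logarithm commutes with the quotient map. The claim follows again.

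In particular $F_v$ is contractible, so $\CL$ is constant on it. For $t\in C_v$ we have $J(t)\subseteq I$, so $\xi\in{}^v\fp_I$, and $\langle n,\xi\rangle$ depends only on $\xi$ and the image $\bar n$ of $n$ in $\fq$. Our space is therefore the product of an affine space and
$$\{(\bar n,t,\xi)\colon\bar n\in\fq,\ t\in C_v,\ \xi\in{}^v\fp_{J(t)},\ \re\langle\bar n,\xi\rangle\geq0\}.$$
Now fix $(t,\xi)$ instead. If $\xi\notin({}^v\fu)^\perp={}^v\fb$, then $\bar n$ ranges over a half-space. After discarding this part, we are left with $\fq\times C_v\times{}^v\fb$. As $v\neq w_0$, the set $I$ is not empty. Thus $C_v$ has a factor $[0,\infty)$, and the compactly supported cohomology vanishes.
\end{proof}

We first apply the lemma to cosets of $\fb$, in order to identify $\CT$.

\begin{proposition}\label{prop:dualizing}
There is an isomorphism $\CT[4N]\cong\omega_\CN$ under which $\iota[4N]$ is the trace of $\Phi$.
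\end{proposition}

\begin{proof}
Put $\cD=\BD(\CT[4N])$. The map $\mu$ is proper and $\widetilde\CN$ is smooth of dimension $2N$. So the second morphism in \eqref{eq:iota} dualizes to a $G$-equivariant morphism $\gamma\colon\cD\to\mu_*\BZ$. We compute its stalk at $n\in\CN$.

Let $h$ be the cocharacter of an $\mathfrak{sl}_2$-triple through $n$, taken to be trivial if $n=0$. It defines a grading $\fg=\bigoplus\fg_j$ with $n\in\fg_2$. After conjugating $n$, we may assume that $\fb\subseteq\fg_{\leq0}$. Put $\Sigma=n+\fg_{\leq0}$, and let $c$ be its codimension in $\fg$. The action $\tau\cdot X=\tau^2\Ad(h(\tau)^{-1})X$ of $\BR_{>0}$ contracts $\Sigma$ to $n$. Since $[\fg,n]\supseteq\fg_{\geq1}$, the action map $G\times\Sigma\to\fg$ is a submersion at $(1,n)$. By equivariance and the contraction, it is a submersion everywhere.

Let $\CF$ be a $G\times\BR_{>0}$-equivariant constructible complex on $\fg$. The submersion gives $\BD(\CF|_\Sigma)\cong(\BD\CF)|_\Sigma[-2c]$. The contraction gives $R\Gamma(\Sigma,\BD\CF)\cong(\BD\CF)_n$; see \cite[\S3.7]{KS}. Hence, naturally in $\CF$,
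\begin{equation}\label{eq:stalk}
(\BD\CF)_n\cong R\!\Hom(R\Gamma_c(\Sigma,\CF),\BZ)[2c].
\end{equation}

The slice $\Sigma$ is a union of cosets of $\fb$. Applying Lemma \ref{lem:strata} to the fibers of $\Sigma\to\Sigma/\fb$, we see that the composite
\begin{equation}\label{eq:slice}
R\Gamma_c(\Phi^{-1}(\Sigma),\BZ)\longrightarrow R\Gamma_c(\Sigma,\mu_!\BZ)\longrightarrow R\Gamma_c(\Sigma,\CT)
\end{equation}
is an isomorphism. The map $(x,y)\mapsto(x,\Ad(x)\log y+\fb)$ is an isomorphism from $\CV$ to $U\times\fg/\fb$. So $\Phi^{-1}(\Sigma)$ is an affine space of dimension $2N-c$, and $R\Gamma_c(\Sigma,\CT[4N])\cong\BZ[2c]$.

By \eqref{eq:stalk}, the stalk $\cD_n$ is $\BZ$, placed in degree $0$. By \eqref{eq:stalk} and \eqref{eq:slice}, the map $\gamma_n$ has a left inverse. In degree $0$ it is therefore a split injection $\BZ\to H^0(\mu^{-1}(n),\BZ)=\BZ$, hence an isomorphism.

Thus $\gamma$ identifies $\cD$ with $\tau_{\leq0}\mu_*\BZ=\BZ_\CN$, and the dual of $\iota[4N]$ becomes the unit $\BZ_\CN\to\Phi_*\BZ$. Dualizing once more proves the proposition.
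\end{proof}

\begin{corollary}\label{cor:integral}
Let $Z$ be a variety over $G/B$ or an open subset of $G/B$, and let $\pr\colon\CU_Z\to\CU$ be the projection. Let
$$\tau_Z\colon \Phi_{Z!}\BZ[4N]\longrightarrow\pr^*\omega_\CU$$
be the pullback of the trace of $\Phi$. Then $\tau_Z$ induces an isomorphism on $H_c^*(\CU_Z,\CL\otimes-)$ for every local system $\CL$ on $\CU_Z$.
\end{corollary}

\begin{proof}
By base change, it suffices to check this on each fiber of $\CU_Z\to Z$. These fibers have the form $\CU\cap gB$, so Lemma \ref{lem:strata} and Proposition \ref{prop:dualizing} apply.
\end{proof}

\section{Main theorem}

Corollary \ref{cor:integral} computes the homology of $\CU_Z$ whenever $\pr^*\omega_\CU$ is a shift of $\omega_{\CU_Z}$. The next lemma establishes this for the braids in Theorem \ref{thm:main}(4) of full support.

\begin{lemma}\label{lem:transverse}
Let $\beta\in\Br^+$ have length $k$, and suppose that $\beta^d\in\sigma_{w_0}\Br^+$ for some $d\geq1$. Then $\omega_{\CU_\beta}\cong\pr^*\omega_\CU[2k-2N]$.
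\end{lemma}

\begin{remark}
Divisibility by $\sigma_{w_0}$ was used to control stabilizers by Lusztig \cite{Lus11}, in the case of elliptic elements of minimal length. The middle step below follows that idea.
\end{remark}

\begin{proof}
The variety $M=\{(z,g)\in Z_\beta\times G\colon gB=e(z)\}$ is smooth of dimension $k+\dim B$. We show that
$$a\colon G\times M\longrightarrow G,\qquad(h,z,g)\longmapsto hgh^{-1}$$
is a submersion. It suffices to work at a point $(1,z,g)$, where $z=(B_0,\dots,B_k)$. Identify $T_gG$ with $\fg$ by right translation. Varying $h$ shows that the image of $da$ contains $(1-\Ad g)\fg$. For $b\in B_i$, the pair
$$\bigl((B_0,\dots,B_i,{}^bB_{i+1},\dots,{}^bB_k),\,bg\bigr)$$
lies in $M$, so the image also contains $\operatorname{Lie}B_i$.

Let $\xi\in\fg$ be orthogonal to the image. Then $\Ad(g)\xi=\xi$, and $\xi$ lies in the nilradical of every $\operatorname{Lie}B_i$. Extend $z$ by the rule $B_{i+k}={}^gB_i$. This gives a gallery of type $\beta^d$ fixed by the unipotent element $\exp\xi$. A braid move replaces a minimal subgallery by the unique gallery of the other type with the same ends, so the new gallery is still fixed by $\exp\xi$. By hypothesis, a sequence of braid moves leads to a type that begins with a reduced word for $w_0$. Hence $\exp\xi$ lies in two opposite Borel subgroups. Their intersection is a torus, so $\xi=0$.

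Thus $a$ is smooth of relative dimension $\dim M$, and so is its base change $G\times\CU_\beta\to\CU$. It follows that $\omega_{G\times\CU_\beta}\cong a^*\omega_\CU[2\dim M]$. Restrict to $\{1\}\times\CU_\beta$ and use $\dim M-\dim G=k-N$.
\end{proof}

\begin{lemma}\label{lem:whitehead}
Let $\phi\colon X\to Y$ be a map between spaces having the homotopy type of CW complexes. Suppose that $\phi$ has a left homotopy inverse, and that $H_*(X,\phi^*\CL)\to H_*(Y,\CL)$ is bijective for every local system $\CL$ on $Y$. Then $\phi$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The map is bijective on components, so we may assume that $X$ and $Y$ are connected. Take $\CL=\BZ[\pi_1Y]$. The isomorphism on $H_0$ shows that $\pi_1X\to\pi_1Y$ is surjective, and the left inverse shows that it is injective. The hypothesis for this $\CL$ now says that the map of universal covers is a homology isomorphism. Whitehead's theorem completes the proof.
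\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Since $\CU$ is a rational homology manifold, its fundamental class gives an isomorphism $\BQ_\CU[4N]\cong\BQ\otimes\omega_\CU$. By Corollary \ref{cor:integral} with $\CL=\BQ$, the map $\Phi_{Z!}$ is bijective. The fundamental class, the trace and the base change isomorphism all lift to the derived category of mixed Hodge modules \cite{Sai}. The Tate twists cancel because $\dim\CV=\dim\CU$. So $\Phi_{Z!}$ is a bijective morphism of mixed Hodge structures, and hence an isomorphism of them.

(2) Pull back the map and the homotopy of Proposition \ref{prop:left} along $Z\to G/B$.

(3) For a locally finite polyhedron $X$ we have $H_j(X,\CL)=H_c^{-j}(X,\CL\otimes\omega_X)$, and the map on homology induced by a continuous map is the one induced by its trace. If $Z$ is open in $G/B$, then $\pr^*\omega_\CU=\omega_{\CU_Z}$ and $\tau_Z$ is the trace of $\Phi_Z$. Now apply Corollary \ref{cor:integral}, part (2) and Lemma \ref{lem:whitehead}.

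(4) Suppose first that $J=\BS$. The projection $(z,x,y)\mapsto(z,x)$ identifies $\CV_\beta$ with the open subset of $Z_\beta\times U$ where $e(z)$ is opposite to ${}^xB^-$. This subset is not empty, since any two Borel subgroups have a common opposite. As $Z_\beta$ is an iterated bundle of affine lines, $\CV_\beta$ is smooth and connected of dimension $k+N$, where $k$ is the length of $\beta$. By Lemma \ref{lem:transverse}, we may regard $\tau_{Z_\beta}[2k-2N]$ as a morphism
$$\tau\colon\Phi_{\beta!}\,\omega_{\CV_\beta}\longrightarrow\omega_{\CU_\beta}.$$
By adjunction,
$$\Hom(\Phi_{\beta!}\,\omega_{\CV_\beta},\omega_{\CU_\beta})=\Hom(\omega_{\CV_\beta},\omega_{\CV_\beta})=H^0(\CV_\beta,\BZ)=\BZ,$$
and this group is generated by the trace of $\Phi_\beta$. So $\tau$ is $m$ times the trace for some integer $m$. Corollary \ref{cor:integral} then says that
$$m\,\Phi_{\beta*}\colon H_*(\CV_\beta,\Phi_\beta^*\CL)\longrightarrow H_*(\CU_\beta,\CL)$$
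is bijective for every $\CL$. Taking $H_0$ with coefficients in $\BZ$ gives $m=\pm1$. By part (2) and Lemma \ref{lem:whitehead}, the map $\Phi_\beta$ is a homotopy equivalence.

For general $J$ we pass to the Levi subgroup $L\supseteq T$ of $P_J$, as Trinh does for elements of $W$. The galleries in $Z_\beta$ lie in $P_J/B$, which is the flag variety of $L$, and on which $U_J$ acts trivially. Moreover $\CU\cap P_J=(\CU\cap L)U_J$ and $U^-\cap P_J=U^-\cap L$. Using a superscript for the objects attached to $L$, we obtain
$$\CU_\beta\cong\CU_\beta^L\times U_J,\qquad\CV_\beta\cong U_J\times\CV_\beta^L.$$
Hence the inclusions $\CU_\beta^L\subseteq\CU_\beta$ and $\CV_\beta^L\subseteq\CV_\beta$ are homotopy equivalences. They intertwine $\Phi_\beta^L$ and $\Phi_\beta$. Braid relations preserve supports, so $\beta^d$ is divisible by $\sigma_{w_J}$ in the braid monoid of $W_J$. The first case, applied to the adjoint group of $L$, finishes the proof.
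\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The group $U$ acts on $\CV$ by left multiplication on the first factor and on $\CU$ by conjugation, and $\Phi$ is equivariant. The subgroup $U\cap{}^wU^-$ acts simply transitively on $Z_{\sigma_w}=BwB/B$. So $\Phi_{\sigma_w}$ is isomorphic to the product of $\Phi_g$ and the identity of an affine space. It remains to check that $\sigma_w$ satisfies the hypothesis of Theorem \ref{thm:main}(4).

This is clear for $w=w_J$. Suppose that $w$ has minimal length in its class, and let $J$ be its support. Then the class of $w$ in $W_J$ meets no proper parabolic subgroup of $W_J$ \cite[Proposition 3.1.12]{GP}. For an element of minimal length in such a class, some power of $\sigma_w$ lies in $\sigma_{w_J}^2\Br^+$; see \cite{GM} and \cite[\S4]{HN}.
\end{proof}

\begin{remark}
Let $\pi=\sigma_{w_0}^2$ be the full twist. Theorem \ref{thm:main}(4) applies to every $\beta\in\Br^+$ with $\beta^d=\pi\gamma\beta'\gamma^{-1}$ for some $d\geq1$, some $\beta'\in\Br^+$ and some braid $\gamma$. Indeed, $\pi$ is central and $\pi^c\gamma^{\pm1}$ is positive for large $c$, so $\beta^{dj}\in\pi\Br^+$ for large $j$. In particular, it applies to all positive roots of powers of $\pi$.
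\end{remark}

\begin{remark}
For arbitrary $g$, part (2) embeds $H_*(\CV_g,\BQ)$ in $H_*(\CU_g,\BQ)$. Part (1) and Poincar\'e duality on $\CV_g$ give $\dim H_*(\CV_g,\BQ)=\dim H_c^*(\CU_g,\BQ)$. Hence
$$\dim H^*_c(\CU_g,\BQ)\leq\dim H^*(\CU_g,\BQ),$$
with equality exactly when $\Phi_g$ is an isomorphism on rational homology. We do not know whether equality always holds.
\end{remark}

\end{document}
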